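\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\pa}[1]{\left({#1}\right)}
\newcommand{\cro}[1]{\left[{#1}\right]}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\gx}{\mathbf{x}}
\newcommand{\bsX}{{\boldsymbol{X}}}
\newcommand{\gpi}{{\boldsymbol{\pi}}}
\newcommand{\gtheta}{{\boldsymbol{\theta}}}
\newcommand{\et}{^{\star}}
\newcommand{\ob}{{\overline\beta}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}
\title[A short proof for $T$-posteriors]{A Short Proof of the Risk Bound for T-Posterior Randomised Estimators}
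\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraud and Romon showed that an estimator drawn from their $T$-posterior is close to its target with high probability, provided that a certain combination of test statistics has a suitably bounded Laplace transform. We prove their theorem in about a page, under the same assumptions, using only Tonelli's theorem and the inequalities of Jensen, Cauchy--Schwarz and Markov. The argument bounds an exponential moment of the loss and gives a smaller concentration radius.
\end{abstract}

\maketitle

\section{Introduction}
Our purpose is to give a short proof of the main result, Theorem~1, of \citet{BR}. That theorem concerns an estimator $\widehat\theta$ drawn at random from a distribution $\gpi_{\bsX}$, the \emph{$T$-posterior}, which depends on the observation $\bsX$. It bounds the loss $\ell(\theta\et,\widehat\theta)$ between $\widehat\theta$ and a target $\theta\et$ in the parameter space $\Theta$. The model need not be exact and the data need not be independent.

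Two objects enter the construction. One is a statistic $\gT(\bsX,\theta,\theta')$ which tends to be large when $\theta'$ fits the data better than $\theta$. The other is a prior $\gpi$ on $\Theta$. Averaging $\gT(\bsX,\theta,\cdot)$ under a first Gibbs measure gives a score $\gT(\bsX,\theta)$. The posterior is a second Gibbs measure, with a $\gpi$-density proportional to $W(\theta)=e^{-s\gT(\bsX,\theta)}$ for some $s>0$. The difficulty is that each of these measures has a random normalising constant, and that the first sits inside the second.

The idea of our proof is to remove both denominators before taking any expectation. Fix a ball $\sB$ around $\theta\et$ and rescale the prior into a measure $\mu$ with $\mu(\sB)=1$, which leaves the Gibbs measures unchanged. By Jensen's inequality,
\[
\frac{1}{\int_{\Theta}W\,d\mu}\le\int_{\sB}\frac{1}{W}\,d\mu ,
\]
and the inner normalising constant can be treated in the same way. What remains are ordinary integrals of nonnegative random variables, and these commute with the expectation. The only further fact that we need about the prior is
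\begin{equation}\label{eq-intro}
\int_{\Theta}e^{-2\gamma\ell(\theta\et,\theta)}\,d\mu(\theta)\le 2,
\end{equation}
where $\gamma$ is the constant in the definition of the complexity of $\Theta$ at $\theta\et$. This holds as soon as the radius of $\sB$ exceeds that complexity.

\subsection{Posteriors based on tests}
A robust substitute for the Bayes posterior was built from tests by \citet{BB}. The construction with two nested Gibbs measures is due to \citet{Bar}, who studied it for independent observations. \citet{BR} isolated a condition on a Laplace transform under which it works for a general observation, and applied it to Poisson processes. Theirs is the only proof of this general theorem that we know of.

\citet{KA} gave a PAC-Bayesian analysis of a related posterior, in which the score is a soft maximum of the tests rather than a Gibbs average. Their results concern independent data and the Hellinger loss, and do not contain the theorem considered here.

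\subsection{Exponential moments and prior mass}
Restricting a normalising constant to a neighbourhood of the target and then applying Jensen's inequality is a classical device in Bayesian statistics. It appears, with the logarithm in place of the reciprocal, in Lemma~8.1 of \citet{GGV}. The analysis of Gibbs estimators through exponential moments, and through prior integrals like that in \eqref{eq-intro}, is developed in \citet{Cat} and \citet{Zha}. Such a moment is also computed in the introduction of \citet{BR}, for an ideal, non-random test. The complexity that we use is that of \citet{Bar} and \citet{BR}, who trace it to \citet{Bir}.

\subsection{What is simpler here?}
We keep two ideas from Section~6 of \citet{BR}. One is to apply Jensen's inequality to the inner Gibbs measure. The other is to use one half of their assumption for the numerator of the posterior and the other half for its denominator. The rest of the argument changes in three ways.

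Firstly, they take expectations of reciprocals of integrals over the whole of $\Theta$. This calls for two applications of a lemma of \citet{AC} and leads to nested harmonic means of Laplace transforms (their Proposition~5). These are factorised into six integrals (their Proposition~6), which are then bounded in turn. Localising first replaces all of this by the pointwise inequality \eqref{eq-point} below.

Secondly, they estimate prior integrals and their tails by cutting $\Theta$ into dyadic shells and summing a series (their Lemma~2). We observe that their complexity condition says exactly that $e^{-\gamma t}$ times the mass of the ball of radius $t$ does not increase when $t$ is doubled. This function is therefore bounded, and \eqref{eq-intro} follows with no series and no tail estimate.

Thirdly, we bound an exponential moment of the loss rather than the mass of the complement of a ball. No exceptional event for the denominator is needed, and there are no auxiliary parameters to tune.

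The shorter proof also gives a better bound. The concentration radius is at most half of theirs, and their factor $2^{J}$ in front of the misspecification and deviation terms becomes $2$. In their examples, $2^{J}=8192$.

\subsection{Organisation and notation}
Sections~\ref{sect-setting} and~\ref{sect-r} recall the setting and the notion of complexity. Section~\ref{sect-post} describes the posterior and states the theorem. The whole proof is in Section~\ref{sect-proof}. Section~\ref{sect-other}, which that proof does not use, checks a sufficient condition for the posterior to exist.

For an event $B$ of positive probability, $\P_{B}$ and $\E_{B}$ stand for probability and expectation conditional on $B$. We write $\lceil x\rceil$ for the least integer not smaller than $x$. Integrals of nonnegative functions may take the value $+\infty$.

\section{The statistical setting}\label{sect-setting}
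The observation $\bsX$ is a random variable on $(\Omega,\cC,\P)$ with values in a measurable space $(\mathbf E,\mathcal E)$. The parameter space $\Theta$ carries a $\sigma$-algebra, a probability $\gpi$ and a loss $\ell:\Theta^{2}\to[0,+\infty)$. The balls
\[
\sB(\theta,t)=\{\theta'\in\Theta,\ \ell(\theta,\theta')\le t\},\qquad \theta\in\Theta,\ t\ge0,
\]
are assumed to be measurable, so that each function $\ell(\theta,\cdot)$ is measurable too.

An estimator drawn from a data-dependent distribution $\gpi_{\bsX}$ is a random variable $\widehat\theta=\widehat\theta(\bsX,U)$ whose law given $\bsX$ is $\gpi_{\bsX}$, the auxiliary variable $U$ being independent of $\cC$. Its law given $\cC$ is then also $\gpi_{\bsX}$. Hence, for $B\in\cC$ with $\P(B)>0$ and measurable $A\subset\Theta$,
\begin{equation}\label{eq-cond}
\P_{B}\big[\widehat\theta\in A\big]=\E_{B}\cro{\gpi_{\bsX}(A)}.
\end{equation}

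\section{The $\pi$-complexity at a point}\label{sect-r}
Let $\gamma>0$. Its value will be fixed in \eqref{def-const}. The \emph{$\gpi$-complexity} $r(\gpi,\theta)$ is the infimum of the numbers $t_{0}\ge0$ such that
\begin{equation}\label{eq-doubling}
0<\gpi\pa{\sB(\theta,2t)}\le e^{\gamma t}\,\gpi\pa{\sB(\theta,t)}
\end{equation}
for all $t\ge t_{0}$. It is finite, because \eqref{eq-doubling} holds once $\gpi(\sB(\theta,t))\ge1/2$ and $e^{\gamma t}\ge2$. Baraud and Romon define it as a minimum, but it will not matter that the infimum is attained: we only use \eqref{eq-doubling} for $t>r(\gpi,\theta)$.

\section{The posterior distribution and its concentration}\label{sect-post}
\subsection{The posterior distribution}
Let $\gT$ be a real-valued measurable function on $\mathbf E\times\Theta^{2}$, and let $\lambda>0$ and $\beta\in(0,1)$. The score of $\theta\in\Theta$ is
\begin{equation}\label{def-T}
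\gT(\bsX,\theta)=\frac{\int_{\Theta}\gT(\bsX,\theta,\theta')\,e^{\lambda\gT(\bsX,\theta,\theta')}\,d\gpi(\theta')}{\int_{\Theta}e^{\lambda\gT(\bsX,\theta,\theta')}\,d\gpi(\theta')},
\end{equation}
and the $T$-posterior is given by
\begin{equation}\label{def-piX}
\frac{d\gpi_{\bsX}}{d\gpi}(\theta)=\frac{e^{-\lambda(1-\beta)\gT(\bsX,\theta)}}{\int_{\Theta}e^{-\lambda(1-\beta)\gT(\bsX,\theta')}\,d\gpi(\theta')}.
\end{equation}
Like Baraud and Romon, we assume throughout that these formulas make sense, that is, that their integrands are integrable. Lemma~\ref{lem-defined} in Section~\ref{sect-other} gives a sufficient condition.

\subsection{The main assumption}
Set $\ob=2-\beta$ and, for $\kappa\in\{\beta,\ob\}$ and $\gtheta=(\theta_{1},\theta_{2},\theta_{3})\in\Theta^{3}$,
\[
\Delta_{\kappa}(\bsX,\gtheta)=\kappa\gT(\bsX,\theta_{3},\theta_{2})-\gT(\bsX,\theta_{3},\theta_{1}).
\]
The following is Assumption~2 of \citet{BR}. Our notation for the constants shows only their dependence on $\kappa$.

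\begin{ass}\label{ass}
The point $\theta\et\in\Theta$ and the event $B\in\cC$, with $\P(B)>0$, are such that for $\kappa\in\{\beta,\ob\}$ and all $\gtheta\in\Theta^{3}$,
\begin{align*}
&\E_{B}\cro{e^{\lambda\Delta_{\kappa}(\bsX,\gtheta)}}\\
&\quad\le\exp\cro{A_{0}(\kappa)+\frc_{1}(\kappa)\ell(\theta\et,\theta_{1})-\frc_{2}(\kappa)\ell(\theta\et,\theta_{2})+\frc_{3}(\kappa)\ell(\theta\et,\theta_{3})},
\end{align*}
where $A_{0}(\kappa)\ge0$, $\frc_{1}(\kappa)\ge0$, $\frc_{2}(\kappa)>0$ and $\frc_{3}(\beta)<0\le\frc_{3}(\ob)$.
\end{ass}

From these constants we define
\begin{equation}\label{def-const}
\begin{aligned}
\gamma&=\frac{\min\{\frc_{2}(\beta),\frc_{2}(\ob),|\frc_{3}(\beta)|\}}{3},&\qquad A_{0}&=\frac{A_{0}(\beta)+A_{0}(\ob)}{2},\\
a&=\frac{\frc_{1}(\beta)+\frc_{1}(\ob)+\frc_{3}(\ob)}{2\gamma},& J&=2+\lceil\log_{2}(1+a)\rceil.
\end{aligned}
\end{equation}
The numbers $\gamma$ and $J$ are those of Baraud and Romon, and $A_{0}$ is their $A_{0}(\mathbf P\et,B,\theta\et)$. In applications, $A_{0}$ accounts for misspecification and for corrupted data.

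\subsection{The main result}
\begin{thm}\label{thm}
Under Assumption~\ref{ass},
\begin{equation}\label{eq-moment}
\E_{B}\cro{\int_{\Theta}e^{\gamma\ell(\theta\et,\theta)/2}\,d\gpi_{\bsX}(\theta)}\le\sqrt8\,\exp\cro{A_{0}+a\gamma\, r(\gpi,\theta\et)}.
\end{equation}
Consequently, if $\widehat\theta$ is drawn from $\gpi_{\bsX}$, $\xi>0$ and
\begin{equation}\label{eq-R}
R\ge 2a\,r(\gpi,\theta\et)+2\,\frac{A_{0}+1+\xi}{\gamma},
\end{equation}
then
\begin{equation}\label{eq-tail}
\E_{B}\cro{\gpi_{\bsX}\pa{\Theta\setminus\sB(\theta\et,R)}}=\P_{B}\big[\ell(\theta\et,\widehat\theta)>R\big]\le2e^{-\xi}.
\end{equation}
If moreover $\P(B)\ge1-e^{-\xi}$, then
\begin{equation}\label{eq-tail2}
\P\big[\ell(\theta\et,\widehat\theta)>R\big]\le3e^{-\xi}.
\end{equation}
Condition \eqref{eq-R} is met in particular by
\begin{equation}\label{eq-RBR}
R=2^{J}\cro{r(\gpi,\theta\et)+\frac{A_{0}+1+\xi}{\gamma}},
\end{equation}
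and even by half of this value.
\end{thm}
We prove this in Section~\ref{sect-proof}. With the radius \eqref{eq-RBR}, the bounds \eqref{eq-tail} and \eqref{eq-tail2} are exactly the three conclusions of Theorem~1 in \citet{BR}.

\begin{exa}[Densities and Poisson intensities]
Propositions~2 and~3 of \citet{BR} verify Assumption~\ref{ass} for the estimation of a density and of Poisson intensities, with Hellinger-type losses and possibly corrupted data. In both cases $(\lambda,\beta)=(0.11,0.09)$ gives $J=13$. Their radius \eqref{eq-RBR} thus multiplies both $r(\gpi,\theta\et)$ and $(A_{0}+1+\xi)/\gamma$ by $8192$. In \eqref{eq-R}, the first term is multiplied by $2a<4096$ and the second by $2$.
\end{exa}

\section{Proof of Theorem~\ref{thm}}\label{sect-proof}
Write $\ell(\theta)$ for $\ell(\theta\et,\theta)$. Fix $\rho>r(\gpi,\theta\et)$ and let $\sB=\sB(\theta\et,\rho)$. By \eqref{eq-doubling}, $\gpi(\sB)>0$, so we may set $\mu=\gpi/\gpi(\sB)$, a finite measure on the whole of $\Theta$. Replacing $\gpi$ by $\mu$ in \eqref{def-T} and \eqref{def-piX} changes neither the score nor the posterior. Since $\mu(\sB)=1$, Jensen's inequality shows that every positive integrable function $g$ satisfies
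\begin{equation}\label{eq-inv}
\frac{1}{\int_{\Theta}g\,d\mu}\le\frac{1}{\int_{\sB}g\,d\mu}\le\int_{\sB}\frac1g\,d\mu .
\end{equation}

\subsection{The prior}
\begin{lem}\label{lem-prior}
We have $\int_{\Theta}e^{-2\gamma\ell}\,d\mu\le2$.
\end{lem}
\begin{proof}
Let $G(t)=e^{-\gamma t}\mu(\ell\le t)$. On $[0,\rho]$ we have $G\le\mu(\sB)=1$. On $[\rho,2\rho]$ we have $G\le e^{-\gamma\rho}\mu(\ell\le2\rho)\le1$ by \eqref{eq-doubling}. For $t\ge\rho$, \eqref{eq-doubling} reads $G(2t)\le G(t)$, so the bound $G\le1$ extends by doubling from $[\rho,2\rho]$ to $[\rho,+\infty)$. By Tonelli's theorem,
\[
\int_{\Theta}e^{-2\gamma\ell}\,d\mu=2\gamma\int_{0}^{\infty}e^{-2\gamma t}\mu(\ell\le t)\,dt\le2\gamma\int_{0}^{\infty}e^{-\gamma t}\,dt=2.\qedhere
\]
\end{proof}

\subsection{The score}
For $\kappa\in\{\beta,\ob\}$, let $W_{\kappa}(\theta)=e^{\lambda(\kappa-1)\gT(\bsX,\theta)}$. Apply Jensen's inequality to the average \eqref{def-T} with the convex function $u\mapsto e^{\lambda(\kappa-1)u}$, and then apply \eqref{eq-inv} to the denominator. For every $\theta_{3}\in\Theta$, this gives
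\begin{equation}\label{eq-point}
W_{\kappa}(\theta_{3})\le\frac{\int_{\Theta}e^{\lambda\kappa\gT(\bsX,\theta_{3},\theta_{2})}\,d\mu(\theta_{2})}{\int_{\Theta}e^{\lambda\gT(\bsX,\theta_{3},\theta_{1})}\,d\mu(\theta_{1})}
\le\int_{\Theta}\int_{\sB}e^{\lambda\Delta_{\kappa}(\bsX,\gtheta)}\,d\mu(\theta_{1})\,d\mu(\theta_{2}).
\end{equation}
Now take $\E_{B}$ under the integrals and use Assumption~\ref{ass}. The integral in $\theta_{1}$ is at most $e^{\frc_{1}(\kappa)\rho}$, since $\ell\le\rho$ on $\sB$. The integral in $\theta_{2}$ is at most $2$ by Lemma~\ref{lem-prior}, since $\frc_{2}(\kappa)\ge2\gamma$. Therefore, for every $\theta\in\Theta$,
\begin{equation}\label{eq-W}
\E_{B}\cro{W_{\kappa}(\theta)}\le2\exp\cro{A_{0}(\kappa)+\frc_{1}(\kappa)\rho+\frc_{3}(\kappa)\ell(\theta)}.
\end{equation}

\subsection{End of the proof of Theorem~\ref{thm}}
The posterior has a $\mu$-density proportional to $W_{\beta}$, and $1/W_{\beta}=W_{\ob}$ because $\beta+\ob=2$. Using \eqref{eq-inv} once more,
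\[
\int_{\Theta}e^{\gamma\ell}\,d\gpi_{\bsX}\le YZ\quad\text{with}\quad Y=\int_{\Theta}e^{\gamma\ell}\,W_{\beta}\,d\mu\quad\text{and}\quad Z=\int_{\sB}W_{\ob}\,d\mu .
\]
We bound the means of $Y$ and $Z$ by integrating \eqref{eq-W}. For $Y$ we use $\gamma+\frc_{3}(\beta)\le-2\gamma$ and Lemma~\ref{lem-prior}. For $Z$ we use $\frc_{3}(\ob)\ge0$ and $\ell\le\rho$ on $\sB$. We get
\[
\E_{B}[Y]\le4e^{A_{0}(\beta)+\frc_{1}(\beta)\rho}\quad\text{and}\quad\E_{B}[Z]\le2e^{A_{0}(\ob)+(\frc_{1}(\ob)+\frc_{3}(\ob))\rho}.
\]
By the Cauchy--Schwarz inequality, first for $\gpi_{\bsX}$ and then for $\P_{B}$,
\[
\E_{B}\cro{\int_{\Theta}e^{\gamma\ell/2}\,d\gpi_{\bsX}}\le\E_{B}\big[\sqrt{YZ}\big]\le\sqrt{\E_{B}[Y]\,\E_{B}[Z]}\le\sqrt8\,e^{A_{0}+a\gamma\rho}.
\]
Letting $\rho$ decrease to $r(\gpi,\theta\et)$ proves \eqref{eq-moment}.

If $R$ satisfies \eqref{eq-R}, Markov's inequality and \eqref{eq-moment} give
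\[
\E_{B}\cro{\gpi_{\bsX}(\ell>R)}\le\sqrt8\,e^{A_{0}+a\gamma r(\gpi,\theta\et)-\gamma R/2}\le\sqrt8\,e^{-1-\xi}\le2e^{-\xi},
\]
which is \eqref{eq-tail} in view of \eqref{eq-cond}. Inequality \eqref{eq-tail2} follows, since any event $E$ satisfies $\P(E)\le\P_{B}(E)+1-\P(B)$. Finally, $2^{J-1}\ge2(1+a)\ge\max\{2a,2\}$, so half of the radius \eqref{eq-RBR} already satisfies \eqref{eq-R}.\qed

\section{A complementary proof}\label{sect-other}
The hypothesis of the next lemma is Assumption~1 of \citet{BR}, and the statement is their Lemma~4. We include a condensed form of their argument so that nothing has to be looked up.

\begin{lem}\label{lem-defined}
Suppose that $\gT(\gx,\theta,\theta')=\gT_{0}(\gx,\theta,\theta')+f(\gx,\theta)-f(\gx,\theta')$, where $\gT_{0}$ and $f$ are real-valued and measurable, $f\ge0$, and $|\gT_{0}(\gx,\cdot,\cdot)|\le K_{\gx}<+\infty$ for each $\gx\in\mathbf E$. Then all the integrands in \eqref{def-T} and \eqref{def-piX} are integrable.
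\end{lem}
\begin{proof}
Fix $\gx$. For each $\theta$, the function $\gT(\gx,\theta,\cdot)$ is bounded above, so both integrands in \eqref{def-T} are bounded. The numerator of \eqref{def-T} is at least $\min_{u}ue^{\lambda u}=-1/(e\lambda)$. Its denominator is at least $e^{-\lambda K_{\gx}}\int_{\Theta}e^{-\lambda f(\gx,\theta')}d\gpi(\theta')>0$. Neither bound depends on $\theta$, so the score $\gT(\gx,\cdot)$ is bounded below. It is measurable by Fubini's theorem, and the integrand in \eqref{def-piX} is therefore bounded and measurable.
\end{proof}

\end{document}
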